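\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fall}{F_\forall}
\newcommand{\Fone}{F_1}
\newcommand{\Fpos}{F_{>0}}
\newcommand{\Ppos}{\mathbb{P}_{>0}}
\newcommand{\Pone}{\mathbb{P}_{=1}}
\newcommand{\allop}{$[\exists,\forall,\Ppos,\Pone]$}
\newcommand{\pop}{$[\Ppos,\Pone]$}
\newcommand{\exptime}{\textsc{exptime}}
\newcommand{\nexptime}{\textsc{nexptime}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\done}{\checkmark}
\newcommand{\until}{\mathbin{\mathsf{U}}}

\title{The Exact Complexity of Alternating Nonzero Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

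\begin{document}
\maketitle

\begin{abstract}
Fournier and Gimbert proved that emptiness of alternating nonzero automata with
limited choice for Adam is in \nexptime\ $\cap$ co-\nexptime. We show that the
problem is \exptime-complete. It remains so when Adam is given unlimited choice
in every component whose almost-sure condition is of B\"uchi type and whose
positive condition is trivial. Without either of these two requirements it is
undecidable. The same method shows that satisfiability of the logic combining
CTL$^*$ with qualitative pCTL$^*$ is 2-\exptime-complete, where the previous
bound was 3-\nexptime\ $\cap$ co-3-\nexptime.
\end{abstract}

\section{Introduction}

Since Rabin's theorem~\cite{Rabin}, the usual way to decide a branching-time
logic has been to translate its formulas into automata on infinite trees and to
test these for emptiness. For classical logics this route gives optimal
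algorithms. It has been extended to specifications that also constrain the
probability of sets of branches~\cite{LS,CHS,Boj,BGK,FG}, but with higher
complexity bounds than in the classical case. In this paper we show that the
classical bounds can be attained.

\paragraph*{Automata.}
Alternating nonzero automata were introduced by Fournier and Gimbert~\cite{FG}.
Two players, Eve and Adam, choose the transitions of the automaton along a random
branch of the input tree. Eve has to meet a \emph{sure} parity condition, an
\emph{almost-sure} parity condition and a \emph{positive} safety condition.

Two incomparable decidable classes are known. When Adam has \emph{limited
choice}, emptiness is in \nexptime\ $\cap$ co-\nexptime, and in \exptime\ if the
sure condition is trivial~\cite{FG}. When Adam is unrestricted and the only
condition is an almost-sure B\"uchi condition, Berthon et al.~\cite{Berthon}
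decide emptiness in exponential time. They also prove that an almost-sure
co-B\"uchi condition makes the problem undecidable.

We introduce \emph{tame} automata, which contain both classes. In each strongly
connected component of a tame automaton, either Adam has limited choice, or the
almost-sure condition is of B\"uchi type and the positive condition is trivial.
The sure condition is arbitrary. We prove the following.
\begin{itemize}
\item Emptiness of tame automata is \exptime-complete, and so is emptiness of
automata with limited choice for Adam (Theorem~\ref{thm:main}).
\item When Adam is unrestricted, the positive condition alone makes emptiness
undecidable (Theorem~\ref{thm:undec}). Together with~\cite{Berthon}, this shows
that both requirements on the unrestricted components are needed.
\end{itemize}

\paragraph*{Logic.}
The logic CTL$^*$\allop\ of~\cite{FG} has both the path quantifiers of CTL$^*$
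and those of qualitative pCTL$^*$. Its satisfiability was placed in
3-\nexptime\ $\cap$ co-3-\nexptime\ in~\cite{FG}. For the purely probabilistic
fragment, automata give a 3-\exptime\ bound~\cite{BFK,FG}, and Kraus and
Lehmann~\cite{KL} gave a non-deterministic doubly exponential procedure for the
closely related logic of~\cite{LS}. We determine the complexity of all six
problems considered in~\cite{FG} (Theorem~\ref{thm:logic}). One of them,
qualitative pCTL, was already settled~\cite{BFKK}.
\begin{itemize}
\item Satisfiability of CTL$^*$\allop\ is 2-\exptime-complete, like that of
CTL$^*$. The lower bound already holds for qualitative pCTL$^*$.
\item Satisfiability is \exptime-complete for CTL\allop, and for the variant
ECTL\allop\ whose path properties are deterministic B\"uchi automata.
\end{itemize}

\paragraph*{Techniques.}
Both upper bounds are reductions to one problem, the existence of a model of a
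\emph{specification} (Theorem~\ref{thm:spec}). We solve it with a variant of the
jumping game of Boja\'nczyk, Gimbert and Kelmendi~\cite{BGK} and with end
components~\cite{dA}, which have also been used for mixed objectives in Markov
decision processes~\cite{BRR,BGR}. From~\cite{FG} we take the idea of merging
many positivity requirements into one, and the treatment of components with
limited choice. There are three new ingredients:
\begin{itemize}
\item a certificate of positivity that applies to arbitrary $\omega$-regular
events (Lemma~\ref{lem:cert});
\item a bounded-memory theorem for a sure parity condition combined with an
almost-sure B\"uchi condition (Lemma~\ref{lem:mem});
\item the observation that the pending positivity requirements of a formula form
a laminar family, which saves one exponential (Section~\ref{sec:logic}).
\end{itemize}

\paragraph*{Organization of the paper.}
Section~\ref{sec:aut} defines tame automata and Section~\ref{sec:ex} gives the
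undecidability result. Section~\ref{sec:spec} solves specifications.
Section~\ref{sec:empt} applies this to automata and Section~\ref{sec:logic} to
logic. Three longer proofs are in the appendix.

\section{Alternating nonzero automata}\label{sec:aut}

\paragraph*{Trees.}
Nodes are words in $\{0,1\}^*$, branches are words in $\{0,1\}^\omega$, and a
tree over $\Sigma$ is a map from nodes to $\Sigma$. We write $[x]$ for the set of
branches through the node $x$, $\mu$ for the uniform measure on branches, and
$\mu(E\mid x)=\mu(E\cap[x])/\mu([x])$.

\paragraph*{Automata.}
We use the model of~\cite{FG}. An automaton has a finite, totally ordered set $Q$
of states, divided between Eve and Adam, an initial state $q_0$, and three sets
$\Fall,\Fone,\Fpos\subseteq Q$. The states in $\Fpos$ are called \emph{positive}.
A transition on a letter $a$ is either \emph{local}, $q\to_a q'$, or a
\emph{split}, $q\to_a(r_0,r_1)$. We keep three standing assumptions of~\cite{FG}:
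every state has a transition on every letter, $\Fone\subseteq\Fall$, and
\begin{itemize}
\item[\bf(NLL)] the local transitions on a given letter form no cycle.
\end{itemize}

\paragraph*{Game semantics.}
The acceptance game on a tree $t$ starts at the vertex $(\epsilon,q_0)$. At a
vertex $(x,q)$, the owner of $q$ picks a transition from $q$ on $t(x)$. A local
transition $q\to q'$ leads to $(x,q')$. A split $q\to(r_0,r_1)$ leads to
$(xd,r_d)$, where the direction $d$ is given by a fair coin.

A \emph{history} is a finite prefix of a play. A $\sigma$-play or
$\sigma$-history is one that is consistent with the strategy $\sigma$ of Eve. By
(NLL), a play visits no vertex twice and follows a unique branch. Once $\sigma$
and a strategy $\tau$ of Adam are fixed, each branch carries exactly one play,
and probabilities are computed with $\mu$.

The \emph{limsup} of a play is the largest state that it visits infinitely often.
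The strategy $\sigma$ is \emph{winning} if the following hold against every
$\tau$.
\begin{itemize}
\item {\bf Sure condition.} All plays have limsup in $\Fall$.
\item {\bf Almost-sure condition.} Almost all plays have limsup in $\Fone$.
\item {\bf Positive condition.} After every history that is consistent with
$\sigma$ and $\tau$ and ends in a positive state, the play remains in $\Fpos$
forever with nonzero probability.
\end{itemize}
The tree is accepted if Eve has a winning strategy.

\paragraph*{Tame automata.}
Draw an edge from the source of each transition to each of its targets. The
\emph{components} of the automaton are the classes of mutual reachability in this
graph. Every play eventually stays in one component, and we say that it
\emph{ends} there.

\begin{definition}[Tame automata]
A component $K$ is \emph{limited} if, for every state $q\in K$ of Adam and every
letter $a$, at most one transition from $q$ on $a$ has a target in $K$. It is a
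\emph{B\"uchi component} if
\begin{itemize}
\item[\bf(B1)] whenever $q\in K\cap\Fone$, $q'\in K\cap\Fall$ and $q\le q'$, we
have $q'\in\Fone$; and
\item[\bf(B2)] every transition from a positive state of $K$ has only positive
targets.
\end{itemize}
An automaton is \emph{tame} if each component is limited or B\"uchi.
\end{definition}

In the automata with limited choice for Adam of~\cite{FG}, all components are
limited. In the alternating B\"uchi automata of~\cite{Berthon}, all components
are B\"uchi. In the proofs, a component of both kinds is treated as limited.

For a state of Adam in a limited component $K$ and a letter, the \emph{canonical}
transition is the one with a target in $K$, or an arbitrary fixed one if there is
none. Thus all targets of a non-canonical transition lie outside $K$. For a
B\"uchi component $K$ we put
\[
B_K=\{q'\in K\mid q\le q'\text{ for some }q\in K\cap\Fone\}.
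\]

\section{An example: unlimited choice and the value 1 problem}\label{sec:ex}

The undecidability result of~\cite{Berthon} shows that (B1) cannot be removed
from the definition of tame automata. The next example does the same for (B2). It
borrows from~\cite{Berthon} the use of two mirror transitions to simulate a coin.

\begin{theorem}\label{thm:undec}
Emptiness is undecidable for automata in which Adam owns every state and
$\Fall=\Fone=Q$.
\end{theorem}

\begin{proof}
Take a probabilistic automaton on finite words, with states $R$, initial state
$r_0$ and final states $F$. Assume that each state $r$ and letter $a$ lead to two
states $r',r''$, possibly equal, with probability $\frac12$ each. Let $P(u)$ be
the probability of accepting $u$. It is undecidable whether $\sup_u P(u)=1$
(see~\cite{GO}, and~\cite{Berthon} for this formulation).

Add a letter $\#$. Our automaton has states $R\cup\{s,w,\top,\bot\}$, initial
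state $s$, and $\Fpos=R\cup\{w,\top\}$. On every letter it has the transitions
\[
s\to(s,s),\qquad s\to w,\qquad s\to r_0,\qquad
\top\to(\top,\top),\qquad \bot\to(\bot,\bot).
\]
The remaining transitions are, for $a\ne\#$,
\begin{align*}
&w\to_a(w,\bot),\quad w\to_a(\bot,w), && w\to_\#(\top,\top),\\
&r\to_a(r',r''),\quad r\to_a(r'',r'), && r\to_\#(r_0,r_0)\quad(r\in F),\\
& && r\to_\#(r_0,\bot),\quad r\to_\#(\bot,r_0)\quad(r\notin F).
\end{align*}

Suppose that $\sup_u P(u)=1$. Choose words $u_i$ with $P(u_i)\ge1-2^{-i}$, and
label every branch by $u_1\#u_2\#\cdots$. From $w$, the play reaches the next
$\#$, and then $\top$, with positive probability. From a state of $R$, the law of
the sequence of states does not depend on Adam's choices, and $\bot$ is avoided
with probability at least $\frac12\prod_{i\ge1}(1-2^{-i-1})>0$. So the tree is
accepted.

Suppose now that $P(u)\le1-\varepsilon$ for all $u$, with $\varepsilon>0$, and
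consider any tree. If some branch has finitely many $\#$, Adam enters $w$ on this
branch below the last one and keeps $w$ on the branch. The positive condition
then fails. Otherwise, let Adam move to $r_0$ at the root and choose between
mirror transitions by independent fair coins, one for each node. Along any fixed
branch this simulates the probabilistic automaton, and at each $\#$ the play goes
to $\bot$ with conditional probability at least $\varepsilon/2$. So on every
branch the coins almost surely lead to $\bot$. By Fubini's theorem, some outcome
of the coins is a strategy that leads to $\bot$ on almost every branch. So no
tree is accepted.
\end{proof}

\section{Non-deterministic specifications}\label{sec:spec}

This section solves the problem to which both emptiness and satisfiability will
be reduced. Word automata are non-deterministic B\"uchi automata unless stated
otherwise.

\subsection{Specifications and their models}

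Let $\Gamma$ be a finite set of labels, with $\Gamma_0\subseteq\Gamma$ and
$\Delta\subseteq\Gamma^3$. A tree $\rho$ over $\Gamma$ is \emph{consistent} if
$\rho(\epsilon)\in\Gamma_0$ and $(\rho(x),\rho(x0),\rho(x1))\in\Delta$ for all
$x$. The \emph{trace} of a branch is the sequence of pairs (label, direction
taken) along it.

\begin{definition}[Specification]
A specification of \emph{width} $m\ge2$ consists of $(\Gamma,\Gamma_0,\Delta)$
and the following data.
\begin{itemize}
\item {\bf Two word automata} $\N_\forall$ and $\N_1$ over $\Gamma\times\{0,1\}$,
with at most $m$ states each.

\item {\bf A monitor.} Each label $\gamma$ has a set
$U(\gamma)\subseteq\{1,\dots,m\}$. For each $u\in U(\gamma)$ there is a nonempty
set of \emph{moves} $(u_0,u_1)$, where $u_d\in U(\gamma_d)\cup\{\done\}$ whenever
$(\gamma,\gamma_0,\gamma_1)\in\Delta$. A \emph{monitor run} from a node $x$ and
$u\in U(\rho(x))$ marks $x$ with $u$ and marks its descendants by choosing a move
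at each node. It stops on a branch when it reaches $\done$.

\item {\bf Threads.} Each label $\gamma$ has a set
$\Th(\gamma)\subseteq\{1,\dots,m\}$ of \emph{threads}, some of which are
\emph{claimed}. It also has partial maps $f_{\gamma,0},f_{\gamma,1}$, where
$f_{\gamma,d}$ goes from $\Th(\gamma)$ to $\Th(\gamma_d)$ whenever
$(\gamma,\gamma_0,\gamma_1)\in\Delta$. A third word automaton $\N_+$, with at
most $m$ states, has a set of initial states for each pair $(\gamma,i)$ with
$i\in\Th(\gamma)$. The \emph{event} $D(x,i)$ is the set of branches through $x$
whose trace from $x$ is rejected by $\N_+$, started from the set for
$(\rho(x),i)$.
\end{itemize}
Events are required to be \emph{coherent}: in every consistent tree,
$D(x,i)\cap[xd]$ equals $D(xd,f_{\rho(x),d}(i))$ if $f_{\rho(x),d}(i)$ is
defined, and is empty otherwise.

A consistent tree is a \emph{model} if
\begin{itemize}
\item[\bf(M1)] $\N_\forall$ accepts the trace of no branch;
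\item[\bf(M2)] the branches whose trace is accepted by $\N_1$ form a null set;
\item[\bf(M3)] every monitor run, from any node $x$, reaches $\done$ on almost
every branch through $x$;
\item[\bf(M4)] $\mu(D(x,i))>0$ for every node $x$ and every claimed thread $i$
at $x$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:spec}
Whether a specification has a model can be decided in deterministic time
$(|\Gamma|\cdot m^m)^{O(m)}$.
\end{theorem}

The proof takes the rest of the section.

\subsection{Certifying positive probabilities}

We first replace the many requirements in (M4) by a single one. Given a
consistent tree, choose at each node $x$ a set $J(x)$ of \emph{certified}
threads. A node $xd$ is a \emph{break} unless $f_{\rho(x),d}$ is defined on all
of $J(x)$ and maps it into $J(xd)$.

\begin{definition}[Certificate]
The family $J$ is a \emph{certificate} if the following hold.
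\begin{itemize}
\item[\bf(C1)] For every node $x$, the branches through $x$ with no break
strictly below $x$ have positive measure.
\item[\bf(C2)] Almost every branch has finitely many breaks, and belongs to
$D(x,i)$ whenever it passes through $x$, has no break strictly below $x$, and
$i\in J(x)$.
\item[\bf(C3)] Every claimed thread is sent to a certified thread by the maps $f$
along some finite, possibly empty, path.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cert}
A consistent tree satisfies {\rm(M4)} if and only if it has a certificate.
\end{lemma}

The proof is in Appendix~\ref{app:cert}. It orders the threads by age, and
considers as many of the oldest threads as can have their joint future predicted
with probability more than $\frac12$.

\paragraph*{Runs.}
We now write the certificate into the labels. An extended label consists of a
label $\gamma$, a set $J\subseteq\Th(\gamma)$, a bit marking breaks, and a
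partial map $g$ from $\Th(\gamma)$ to directions. We strengthen $\Delta$ by three
requirements. The break bits are correct. Every claimed thread is in
$J\cup\dom\,g$. If $g(i)=d$, then $f_{\gamma,d}(i)$ is defined and belongs to the
set $J\cup\dom\,g$ of the child $d$.

We add to $\N_\forall$ an automaton that guesses a node and a thread, and accepts
if $g$ can be followed from there forever along the branch. Condition (C3) holds
if and only if $g$ can be chosen so that this automaton accepts no branch: for
the forward direction, let $g$ point along shortest paths to certified threads.
We add to $\N_1$ an automaton that guesses a node $x$ and $i\in J(x)$, checks
that no break follows, and runs $\N_+$ to check that the branch is outside
$D(x,i)$.

The two enlarged automata have $O(m)$ states. By~\cite{Piterman}, their
complements are recognized by deterministic parity automata with $m^{O(m)}$
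states and $O(m)$ priorities. Our convention is that a sequence of priorities is
accepting when its limsup is even.

Let $S$ be the set of triples made of an extended label and a state of each of
the two deterministic automata. Then $|S|\le|\Gamma|\cdot m^{O(m)}$. The set $S$
inherits initial states, transitions $(s,s_0,s_1)$, the monitor, the break bit,
and two priority functions: $\Omega$ from $\N_\forall$ and $\Lambda$ from $\N_1$.
A \emph{run} is a tree over $S$, with any root, that follows the transitions. It
is \emph{accepting} if
\begin{itemize}
\item[\bf(R1)] on every branch the limsup of $\Omega$ is even;
\item[\bf(R2)] on almost every branch the limsup of $\Lambda$ is even and there
are finitely many breaks;
\item[\bf(R3)] it satisfies (M3);
\item[\bf(R4)] it satisfies (C1).
\end{itemize}
By Lemma~\ref{lem:cert}, the specification has a model if and only if some
initial state is the root of an accepting run.

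\subsection{The jumping game}

For $C\subseteq S$, a \emph{$C$-tree} is a finite or infinite tree labelled in
$C$, whose nodes have zero or two children and which follows the transitions. An
\emph{escape} for $s$ in $C$ is a finite $C$-tree with root $s$ on which every
monitor run from the root, for every $u\in U(s)$, reaches $\done$ at some node.

\begin{definition}[Good sets]
A nonempty set $C\subseteq S$ is \emph{good} if
\begin{itemize}
\item it contains no break, and $\max\Omega(C)$ and $\max\Lambda(C)$ are even;
\item it is \emph{connected}: for all $s,s'\in C$, some finite $C$-tree with root
$s$ has a non-root node labelled $s'$;
\item every $s\in C$ has an escape in $C$.
\end{itemize}
\end{definition}

Write $\Inf(b)$ for the set of states seen infinitely often on the branch $b$ of
a run. The next lemma is proved in Appendix~\ref{app:good}.

\begin{lemma}\label{lem:good}
\begin{enumerate}
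\item[\rm(a)] If $C$ is good and $s\in C$, there is a run $\rho_{C,s}$ with root
$s$ and labels in $C$ that satisfies {\rm(R3)} and has $\Inf(b)=C$ for almost
every $b$.
\item[\rm(b)] In an accepting run, $\Inf(b)$ is good for almost every $b$.
\item[\rm(c)] The union of the good subsets of a given $X\subseteq S$ can be
computed in time polynomial in $|S|$ and $2^m$.
\end{enumerate}
\end{lemma}

A \emph{scheme} from $s$ consists of a path $s=s_0,s_1,\dots,s_k$ with $k\ge0$,
states $s'_1,\dots,s'_k$, and a good set $C$ containing $s_k$. For each $j<k$,
one of $(s_j,s_{j+1},s'_{j+1})$ and $(s_j,s'_{j+1},s_{j+1})$ must be a
transition. Put $p_j=\max(\Omega(s_0),\dots,\Omega(s_j))$. We require that none
of $s_1,\dots,s_k$ is a break and that $\max\Omega(C)\le p_k$. The \emph{exits}
of the scheme are the pairs
\[
(p_j,s'_{j+1})\quad(j<k)\qquad\text{and}\qquad(p_k,s')\quad(s'\in C).
\]
In the \emph{jumping game}, Eve picks a scheme from the current state, and loses
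if there is none. Adam picks an exit $(p,s')$, and the game continues from $s'$.
Eve wins an infinite play if the limsup of the priorities $p$ is even.

\begin{lemma}\label{lem:jump}
A state is the root of an accepting run if and only if Eve wins the jumping game
from it.
\end{lemma}

\begin{proof}
Suppose that an accepting run is given. Eve maintains a node $x$ labelled by the
current state. By (R4) and Lemma~\ref{lem:good}(b), some branch $b$ through $x$
has no break strictly below $x$ and has a good set $C=\Inf(b)$. Choose $y$ on $b$
so that the segment from $x$ to $y$ contains every state of $C$, and $b$ stays in
$C$ from $y$ on. Eve plays this segment, with its siblings and the set $C$.

Every exit $(p,s')$ is realized by a strict descendant $x'$ of $x$ labelled $s'$,
with $p$ the largest priority on the path from $x$ to the parent of $x'$. Indeed,
one can take for $x'$ a sibling of the segment, or a node of $b$ below $y$. Eve
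continues from $x'$. The play thus follows a branch of the run, and she wins by
(R1).

Conversely, parity games are positionally determined~\cite{EJ,Zielonka}. So we
can fix a scheme for each winning state, in such a way that all plays following
these schemes are winning. Let $L$ bound the lengths of their paths. We turn each
scheme into a \emph{block}. By Lemma~\ref{lem:good}(a) and inner regularity of
$\mu$, the run $\rho_{C,s_k}$ has a closed set $Z$ of branches with
$\mu(Z)\ge\frac12$ and $\Inf(b)=C$ for all $b\in Z$. Prune $\rho_{C,s_k}$ by
turning into leaves the topmost nodes that lie on no branch of $Z$. The block
consists of the path $s_0,\dots,s_k$, the leaves $s'_j$, and this pruned tree
attached at $s_k$.

If a leaf of a block has label $s'$, and $p$ is the largest priority of its
strict ancestors in the block, then $(p,s')$ is an exit. Start with the block of
the given state, and plug the block of $s'$ into every leaf labelled $s'$,
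repeating forever. We check that the resulting run is accepting.

(R1) A branch that crosses infinitely many blocks corresponds to a play won by
Eve. A branch that stays in a block ends along a branch of its set $Z$, because
$Z$ is closed. Its limsup is then $\max\Omega(C)$, which is even.

(R2) Once entered, a block is never left with probability at least $2^{-L-1}$. So
almost every branch ends along the set $Z$ of some block. Then $\Inf(b)$ is good,
so it contains no break and its largest $\Lambda$-priority is even.

(R3) Suppose that a monitor run avoids $\done$ on a set of positive measure.
There are countably many blocks, so it avoids $\done$ on a subset of positive
measure of the set $Z$ of one block. We may assume that these branches share a
node $y$ of the pruned tree lying below the start of the monitor run. Restrict
the monitor run to the pruned tree below $y$, and extend it arbitrarily to the
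subtree of $\rho_{C,s_k}$ at $y$. This contradicts Lemma~\ref{lem:good}(a).

(R4) From a node on the path of a block, follow the path and then $Z$. This has
positive probability and meets no break. Now take an inner node of a pruned tree.
If no leaf of the block lies below it, all its descendants are labelled in $C$,
and none is a break. Otherwise a path labelled in $C$ leads to the root of
another block, and the first case applies there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Let $0,\dots,c$ be the priorities of $\Omega$, so that $c=O(m)$. Let
$\mathrm{Pre}(X_0,\dots,X_c)$ be the set of states having a scheme all of whose
exits $(p,s')$ satisfy $s'\in X_p$. The winning region of the jumping game is the
usual nested fixpoint of $\mathrm{Pre}$~\cite{EJ,Wal}: the variable $X_c$ is
outermost, and $X_p$ is bound by a greatest fixpoint for even $p$ and by a least
fixpoint for odd $p$. Iteration computes it with $(|S|+1)^{c+1}$ evaluations of
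$\mathrm{Pre}$.

Each evaluation is a reachability problem on pairs $(s,p)$. There is an edge from
$(s,p)$ to $(s_1,\max(p,\Omega(s_1)))$ if $s_1$ is not a break and some
transition from $s$ has $s_1$ as one child and a state of $X_p$ as the other. A
pair $(s,p)$ is a target if $s$ belongs to a good subset of
$\{s'\in X_p\mid\Omega(s')\le p\}$. Then $s\in\mathrm{Pre}(X_0,\dots,X_c)$ if and
only if a target is reachable from $(s,\Omega(s))$. By Lemma~\ref{lem:good}(c),
one evaluation takes time polynomial in $|S|$ and $2^m$. The bound follows.
\end{proof}

\section{Deciding emptiness of tame automata}\label{sec:empt}

Fix a tame automaton. We characterize the winning strategies of Eve, show that
polynomial memory suffices, and describe the winning strategies with this memory
by a specification.

\subsection{On winning strategies of Eve}

Let $\sigma$ be a strategy and $h$ a $\sigma$-history. A transition is
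\emph{available} after $h$ if it is the one chosen by $\sigma$, or if Adam is to
move and can choose it.

Suppose that $h$ ends in a limited component $K$. Each branch through the last
node of $h$ determines a \emph{canonical continuation} of $h$, in which Eve plays
$\sigma$ and Adam plays canonical transitions. We stop it at the first vertex
outside $K$, if there is one. It \emph{succeeds} if all its states after $h$,
including that of this last vertex, are positive.

\begin{lemma}\label{lem:char}
A strategy $\sigma$ is winning if and only if the following hold.
\begin{itemize}
\item[\bf(W1)] Every $\sigma$-play has limsup in $\Fall$.
\item[\bf(W2)] For almost every branch, every $\sigma$-play along it that ends in
a limited component has limsup in $\Fone$.
\item[\bf(W3)] After a $\sigma$-history ending in $K\setminus B_K$, where $K$ is
a B\"uchi component, Adam cannot keep the play in $K\setminus B_K$ forever with
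positive probability.
\item[\bf(W4)] After a $\sigma$-history ending in a positive state, every
available transition has a positive target.
\item[\bf(W5)] After a $\sigma$-history ending in a positive state of a limited
component, the canonical continuation succeeds with positive probability.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (W1) is the sure condition; assume that it holds. By (B1), a
$\sigma$-play ending in a B\"uchi component $K$ has limsup outside $\Fone$
exactly when it eventually stays in $K\setminus B_K$. There are countably many
histories, so (W3) says that such plays have probability zero against every
$\tau$.

For limited components we argue as in~\cite{FG}. For a $\sigma$-history $h$
ending in such a component, let $Y_h$ be the set of branches on which the
canonical continuation of $h$ is infinite and has limsup outside $\Fone$. A play
ending in a limited component is canonical from the moment it enters it. So (W2)
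says that $\bigcup_h Y_h$ is null. Against any $\tau$, the plays that end in a
limited component with limsup outside $\Fone$ lie on branches of this union.
Conversely, Adam obtains such plays on all of $Y_h$ by moving according to $h$
and then canonically. Hence the almost-sure condition is equivalent to (W2) and
(W3).

Conditions (W4) and (W5) are necessary for the positive condition, since Adam can
move according to the history and then play the offending transition, or play
canonically. Assume now that they hold. Fix $\tau$ and a history $h$, consistent
with $\sigma$ and $\tau$, that ends in a positive state of a component $K$. We
use induction on the number of components reachable from $K$.

If some consistent continuation of $h$ reaches a state outside $K$ and visits
only positive states up to and including that one, the induction hypothesis
applies. Suppose that there is no such continuation. If $K$ is B\"uchi, then by
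(B2) all consistent continuations stay in $K\cap\Fpos$. If $K$ is limited, then
$\tau$ is canonical as long as the play stays in $K\cap\Fpos$, because by (W4) a
non-canonical transition would have a positive target outside $K$. So the
successful canonical continuations are consistent with $\tau$ and stay in
$K\cap\Fpos$ forever. They have positive probability by (W5).
\end{proof}

\subsection{Bounded memory}

Let $M=Q^2\cup\{\star\}$. A \emph{copy} is a pair in $Q\times M$. A strategy
\emph{with memory $M$} starts in the copy $(q_0,\star)$ and is given by a
\emph{rule} at each node. The rule selects a transition for each copy whose state
belongs to Eve. It also gives the next memory value as a function of the current
copy, the transition taken and, for a split, the direction. The rule may depend
on the node in an arbitrary way. For each letter there are
$2^{\mathrm{poly}(|Q|)}$ possible rules.

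\begin{lemma}\label{lem:mem}
If a tame automaton accepts a tree, then Eve has a winning strategy with memory
$M$ on that tree.
\end{lemma}

The proof is in Appendix~\ref{app:mem}. In limited components no memory is
needed, as shown in~\cite{FG}. In a B\"uchi component we cut the tree into
horizontal slices, as is done in~\cite{Berthon} for a B\"uchi condition alone. An
auxiliary parity game, in which one move is a whole slice, then takes care of the
sure condition.

\subsection{Deciding emptiness}

\begin{theorem}\label{thm:main}
Emptiness of tame alternating nonzero automata is \exptime-complete. It is
already \exptime-hard for automata with limited choice for Adam.
\end{theorem}

\begin{proof}
We build a specification. A label consists of a letter, a rule for this letter,
and a set of \emph{live} copies. A \emph{step} from a copy follows an available
transition and updates the memory according to the rule. The sets $\Gamma_0$ and
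$\Delta$ impose three conditions: the copy $(q_0,\star)$ is live at the root;
every step from a live copy leads to a live copy, at the same node or at the
appropriate child; and (W4) holds at every live copy.

The automaton $\N_\forall$ guesses a play along the branch, together with its
limsup $q\notin\Fall$. For each letter it reads, it performs a sequence of local
steps followed by a split. It checks that $q$ is seen infinitely often and larger
states only finitely often. The automaton $\N_1$ does the same for a state
$q\notin\Fone$ of a limited component. Thus (M1) and (M2) express (W1) and (W2).

The set $U(\gamma)$ consists of the live copies whose state is in
$K\setminus B_K$ for some B\"uchi component $K$. Such a copy has one move
$(u_0,u_1)$ for each sequence of local steps followed by a split. Here $u_d$ is
the copy sent in direction $d$ if all states up to and including that of this
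copy lie in $K\setminus B_K$, and $u_d=\done$ otherwise. Monitor runs correspond
to strategies of Adam, so (M3) is (W3) for all live copies.

The threads are a symbol $\top$ and the live copies whose state is positive and
lies in a limited component. All of them are claimed, and
$f_{\gamma,d}(\top)=\top$. For a copy $u$, follow its canonical continuation
until it stops or reaches the child $d$. If this meets a non-positive state, then
$f_{\gamma,d}(u)$ is undefined. Otherwise $f_{\gamma,d}(u)$ is $\top$ if the
component has been left, and is the copy reached if it has not. The automaton
$\N_+$ follows a thread and accepts if it ever becomes undefined. The events are
coherent, and $D(x,u)$ is the set of branches on which the canonical continuation
succeeds. So (M4) is (W5) for all live copies.

In a model, every copy reached by the strategy is live, so the strategy is
winning by Lemma~\ref{lem:char}. Conversely, take an accepted tree and a strategy
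given by Lemma~\ref{lem:mem}, and let the live copies be exactly those that the
strategy reaches. By Lemma~\ref{lem:char} this is a model. The width is
polynomial in $|Q|$ and $|\Gamma|\le|\Sigma|\cdot2^{\mathrm{poly}(|Q|)}$, so
Theorem~\ref{thm:spec} gives an exponential-time algorithm.

For hardness we use emptiness of an intersection of top-down automata on finite
binary trees, which is \exptime-hard~\cite{Seidl}. Pad finite trees arbitrarily
below their leaves. Give all states of the given automata to Eve, send accepted
leaves to an absorbing state $\top$, and send missing transitions to another
absorbing state. Put $\Fall=\Fone=\{\top\}$ and $\Fpos=\emptyset$. Finally, let
Adam choose one of the automata by a local transition at the root.
\end{proof}

\section{Satisfiability of CTL$^*$\allop}\label{sec:logic}

\paragraph*{Syntax and semantics.}
State formulas $\psi$ and path formulas $\phi$ are given by
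\begin{align*}
\psi&::=p\mid\neg\psi\mid\psi\wedge\psi\mid\exists\phi\mid\forall\phi
\mid\Ppos\phi\mid\Pone\phi,\\
\phi&::=\psi\mid\neg\phi\mid\phi\wedge\phi\mid\mathsf X\phi
\mid\phi\until\phi\mid\mathsf G\phi,
\end{align*}
where $p$ is an atomic proposition. The letters used in~\cite{FG} are the special
case of mutually exclusive propositions. Models are labelled Markov chains with
countably many states. The quantifiers $\exists$ and $\forall$ range over the
infinite paths whose transitions all have positive probability. The quantifiers
$\Ppos$ and $\Pone$ refer to the measure of the set of paths satisfying $\phi$.

In the fragment CTL, each quantifier applies to $\mathsf X\psi$,
$\psi\until\psi'$ or $\mathsf G\psi$. In the variant ECTL of~\cite{FG}, it
applies to a deterministic B\"uchi automaton that reads the truth values of some
state formulas. Thus CTL translates into ECTL in linear size. The suffix \pop\
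indicates that $\exists$ and $\forall$ are not used.

\begin{theorem}\label{thm:logic}
Satisfiability is complete for the class shown in the second column, both with
the quantifiers \allop\ and with the quantifiers \pop.
\begin{center}\rm\small
\begin{tabular}{|c|c|c|c|}
\hline
 & complete for & bound in \cite{FG}, \allop & bound in \cite{FG}, \pop\\
\hline
CTL$^*$ & 2-\exptime & 3-\nexptime\ $\cap$ co-3-\nexptime & 3-\exptime\\
ECTL & \exptime & 2-\nexptime\ $\cap$ co-2-\nexptime & 2-\exptime\\
CTL & \exptime & \nexptime\ $\cap$ co-\nexptime & \exptime\\
\hline
\end{tabular}
\end{center}
The upper bounds also hold for satisfiability over binary trees.
\end{theorem}

The bound for ECTL\pop\ is described as optimal in~\cite{FG}, on the basis
of~\cite{BFK}. The hardness result of~\cite{BFK} concerns other problems, namely
controller synthesis and verification for the logic PECTL$^*$.

\paragraph*{Trees with delay.}
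Following~\cite{FG}, we code Markov chains by binary trees with a delay symbol
$\circ$. A branch is \emph{proper} if it has infinitely many nodes not labelled
$\circ$. Consider a tree whose root is not labelled $\circ$ and in which almost
every branch is proper. It defines a Markov chain on its non-$\circ$ nodes, where
$x$ moves to each nearest non-$\circ$ strict descendant $y$ with probability
$2^{|x|-|y|}$. The paths from $x$ correspond bijectively to the proper branches
through $x$, and their measure is $\mu(\cdot\mid x)$.

Every satisfiable formula has a model of this form. Given a state $s$ of a model,
write each nonzero transition probability $p(s,s')$ as a sum of terms $2^{-\ell}$
with $\ell\ge1$. By Kraft's construction there is a prefix-free set containing
one word of length $\ell$ for each term. Almost every branch meets this set,
because the terms sum to $1$. Below a node representing $s$, let each of these
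words represent the corresponding $s'$, and put $\circ$ on the nodes in between.
Repeat this forever. The new chain maps to the old one. The map preserves labels,
is onto on the paths from each state, and preserves their measure. By induction
it preserves all formulas.

\begin{proof}[Proof of the upper bounds]
Let $\xi$ be a formula of size $n$. Replace $\forall\phi$ by
$\neg\exists\neg\phi$ and $\Pone\phi$ by $\neg\Ppos\neg\phi$; in ECTL, $\neg\phi$
is a deterministic co-B\"uchi automaton. Let $A$ be the set of all sets of state
subformulas of $\xi$ that respect the Boolean connectives. Each quantified path
formula $\phi$ defines a language $L_\phi\subseteq A^\omega$. It has a word
automaton with $2^{O(n)}$ states for CTL$^*$~\cite{VW}, and with $O(n)$ states
for ECTL. By doubling the states, we let this automaton skip the letters $\circ$
and accept only proper branches.

The label of a node $x$ contains a letter $a(x)\in A\cup\{\circ\}$, and the
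letter of the root is a set containing $\xi$. For a proper branch $b$ through
$x$, let $w(x,b)\in A^\omega$ be the sequence of non-$\circ$ letters of $b$ from
$x$ on. Let $H(x,\phi)$ be the set of proper branches $b\in[x]$ with
$w(x,b)\in L_\phi$. Assume that almost every branch is proper. By induction on
subformulas, the letters give the true values of the state subformulas if and
only if, at every non-$\circ$ node $x$ and for all subformulas $\exists\phi$ and
$\Ppos\phi$,
\[
\exists\phi\in a(x)\iff H(x,\phi)\ne\emptyset,
\qquad
\Ppos\phi\in a(x)\iff\mu(H(x,\phi))>0 .
\]
We express these equivalences by a specification with an empty monitor.

\emph{Formulas declared false.} The automaton $\N_\forall$ guesses a non-$\circ$
node $x$ and a subformula $\exists\phi\notin a(x)$, and checks that the branch is
in $H(x,\phi)$. The automaton $\N_1$ does the same for $\Ppos\phi\notin a(x)$,
and it also accepts the improper branches. This is correct because a countable
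union of null sets is null.

\emph{Formulas $\exists\phi$ declared true.} The label of $x$ also contains a
partial map from states $r$ of the word automata to \emph{pointers} $(d,r')$. The
relation $\Delta$ requires that $r'$ is a successor of $r$ on $a(x)$ and has a
pointer at $xd$. It also requires that an initial state for $\phi$ has a pointer
at $x$ whenever $\exists\phi\in a(x)$. We let $\N_\forall$ also accept the
branches that carry an infinite chain of pointers with finitely many accepting
states.

Under (M1), following the pointers produces a branch of $H(x,\phi)$. Conversely,
suppose that the letters are truthful. Give a pointer to every pair $(x,r)$ from
which some branch is accepted. Choose it as the first step of a shortest nonempty
path, through such pairs, to a pair with an accepting state. Then every chain of
pointers is accepting.

\emph{Formulas $\Ppos\phi$ declared true, in ECTL.} The threads are the states of
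the deterministic automata. The maps $f$ are their transition functions on the
current letter, and the identity on $\circ$. The event $D(x,r)$ is the set of
proper branches $b\in[x]$ such that $w(x,b)$ is accepted from $r$. These events
are coherent, and their complements have a word automaton with $O(n)$ states. The
initial state for $\phi$ is claimed when $\Ppos\phi\in a(x)$. The specification
has width $O(n)$ and $2^{O(n\log n)}$ labels, so Theorem~\ref{thm:spec} takes
exponential time.

\emph{Formulas $\Ppos\phi$ declared true, in CTL$^{\,*}$.} Deterministic automata
would give doubly exponentially many threads. Instead we use the backward
determinism of LTL, familiar from~\cite{CY}. Let $\Phi$ be the set of path
subformulas, with state subformulas read as atoms, and let $\Theta=2^\Phi$. The
\emph{type} $\tp(w)\in\Theta$ of $w\in A^\omega$ is the set of formulas of $\Phi$
that $w$ satisfies. The expansion laws of $\mathsf X$, $\until$ and $\mathsf G$
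give maps $\delta_a:\Theta\to\Theta$ such that
\[
\tp(aw)=\delta_a(\tp(w)).
\]
Let $\delta_\circ$ be the identity.

The label of $x$ contains a list $R_1,\dots,R_\ell$ of nonempty subsets of
$\Theta$, with $\ell\le2|\Theta|$. Their indices are the threads. The label also
contains the set of claimed threads and the two maps $f$. The relation $\Delta$
requires that $f_{\gamma,d}(i)$ is an index of the set $\delta_{a(x)}^{-1}(R_i)$
in the list of $xd$, and is undefined exactly when this set is empty. If
$\Ppos\phi\in a(x)$, it requires some claimed $R_i$ to consist of types that
contain $\phi$. Put
\[
D(x,i)=\{b\in[x]\mid b\text{ is proper and }\tp(w(x,b))\in R_i\}.
\]
These events are coherent. For $\N_+$, take the disjoint union of one automaton
for each type and one for the improper branches. It is started in the latter and
in the automata for the types outside $R_i$. It has $2^{O(n)}$ states. Clearly
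(M4) implies $\mu(H(x,\phi))>0$ whenever $\Ppos\phi\in a(x)$.

Conversely, we must equip a truthfully labelled tree with such lists. At the
root, list all singletons. At a child of $x$, list the nonempty preimages under
$\delta_{a(x)}$ of the sets at $x$, together with all singletons. Each list is
\emph{laminar}: any two of its members are nested or disjoint. Indeed, taking
preimages preserves inclusion and disjointness, and adding singletons preserves
laminarity. A laminar family of nonempty subsets of $\Theta$ has fewer than
$2|\Theta|$ members, so the lists fit. If $\Ppos\phi$ holds at $x$, then one of
the finitely many types containing $\phi$ has positive probability from $x$, and
we claim its singleton.

The specification has width $2^{O(n)}$ and $2^{2^{O(n)}}$ labels, so
Theorem~\ref{thm:spec} takes doubly exponential time. For satisfiability over
binary trees, forbid the letter $\circ$.
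\end{proof}

\begin{proof}[Proof of the lower bounds]
Qualitative pCTL is \exptime-hard~\cite{BFKK}, which settles the last two rows.
CTL$^*$ is 2-\exptime-hard~\cite{VS}. It remains to treat CTL$^*$\pop.

Realizability of LTL over finite traces is 2-\exptime-complete~\cite{DV}. In this
problem Controller and Environment assign their propositions in each round, and
Controller wins if some finite prefix satisfies a given formula $\phi$. As
in~\cite{Artale}, give Controller one more proposition $\mathit{end}$, assigned
last in each round. Let $\phi'$ say that $\mathit{end}$ occurs and that the
prefix up to its first occurrence satisfies $\phi$. To write $\phi'$ in linear
size, express $\phi$ with $\mathsf X$ and $\until$, replace $\mathsf X\alpha$ by
$\neg\mathit{end}\wedge\mathsf X\alpha$ and $\alpha\until\beta$ by
$(\neg\mathit{end}\wedge\alpha)\until\beta$, and add the conjunct
$\top\until\mathit{end}$. By determinacy, $\phi$ is unrealizable if and only if
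Environment can enforce $\neg\phi'$.

Let $p_1,\dots,p_k$ be the propositions in the order in which they are assigned.
Code a round by a state satisfying $\mathit{mark}$, followed by $k$ states that
each carry one value in the proposition $\mathit{bit}$. There is an LTL formula
$\chi$ of polynomial size saying that $\mathit{mark}$ holds exactly at the
multiples of $k+1$ and that the coded word violates $\phi'$. It uses
$\mathsf X^j\mathit{bit}$ for $p_j$ and $\mathsf X^{k+1}$ for $\mathsf X$, and
restricts $\until$ to marked positions. Put
\[
\xi=\Pone\Big(\chi\wedge\mathsf G\Big(\mathit{mark}\Rightarrow
\bigwedge_{p_j\text{ of Controller}}\mathsf X^{j-1}
\big(\Ppos\mathsf X\,\mathit{bit}\wedge\Ppos\mathsf X\neg\mathit{bit}\big)\Big)\Big).
\]
A path that violates the formula under $\Pone$ has a finite prefix all of whose
extensions violate it. So in a model of $\xi$, all paths satisfy that formula.
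Environment then enforces $\neg\phi'$ by following a path of the model that
matches the choices of Controller. Conversely, the tree of coded plays of a
strategy enforcing $\neg\phi'$, with uniform probabilities, is a model of $\xi$.
Since 2-\exptime\ is closed under complement, this finishes the proof.
\end{proof}

\section*{Conclusion}

Emptiness of tame alternating nonzero automata has the same complexity as for
classical alternating tree automata, and neither of the two requirements on the
unrestricted components can be dropped. Likewise, adding the qualitative
probabilistic quantifiers to CTL or CTL$^*$ does not change the complexity of
satisfiability.

The trees built in Lemma~\ref{lem:jump} are in general not regular, so our
results do not cover satisfiability by finite Markov chains. It would be
interesting to know whether the same bounds hold there.

\appendix
\section*{Appendix}

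\section{Existence of certificates (proof of Lemma~\ref{lem:cert})}\label{app:cert}

Suppose that $J$ is a certificate, and let $i\in J(x)$. By (C1), the branches
through $x$ with no later break have positive measure. By (C2), almost all of
them lie in $D(x,i)$, so $\mu(D(x,i))>0$. By coherence, this property propagates
backwards along the maps $f$. Hence (C3) gives (M4).

Now assume (M4). Like the indices of~\cite{FG}, our numbering of the threads will
give precedence to older ones. Proceeding from the root, renumber the threads of
each node as $1,2,\dots$, so that the threads of $xd$ begin with the images of
the threads of $x$, in the order of their least preimages. The map $f$ of any
edge then satisfies
\begin{equation}\label{eq:age}
f(i)\le i\text{ when defined},\qquad
f(i)=i\ \Longrightarrow\ f(j)=j\text{ for all }j\le i.
\end{equation}
Say that the edge \emph{fixes} $k$ if $f(j)=j$ for all $1\le j\le k$.

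Let $k\ge0$ be at most the number of threads at $x$, and let
$I\subseteq\{1,\dots,k\}$. Define $E(x,k,I)$ as the set of branches $b\in[x]$
such that every edge of $b$ below $x$ fixes $k$ and
\[
\{i\le k\mid b\in D(x,i)\}=I .
\]
Let $y$ be a descendant of $x$. By coherence, $E(x,k,I)\cap[y]$ equals $E(y,k,I)$
if all edges from $x$ to $y$ fix $k$, and is empty otherwise.

Let $\kappa(x)$ be the largest $k$ such that
\[
\mu(E(x,k,I)\mid x)>\tfrac12\quad\text{for some }I.
\]
It exists because $E(x,0,\emptyset)=[x]$. For $k=\kappa(x)$ the set $I$ is
unique, since different sets give disjoint events. We take it as $J(x)$.

\paragraph*{Condition (C1).}
We use downward induction on $k=\kappa(x)$. Put $I=J(x)$ and
$M_y=\mu(E(x,k,I)\mid y)$ for $y$ below $x$. Let $T$ be the set of nodes $y$ such
that $M>\frac12$ along the whole path from $x$ to $y$. Along a random branch
through $x$, $1-M$ is a nonnegative martingale. By Doob's maximal inequality, it
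reaches $\frac12$ with probability at most $2(1-M_x)<1$. So the branches that
stay in $T$ have positive measure.

Let $y\in T$. The edges from $x$ to $y$ fix $k$, and
$\mu(E(y,k,I)\mid y)>\frac12$, so $\kappa(y)\ge k$. The events $E(y,k,I)$ and
$E(y,\kappa(y),J(y))$ both have conditional probability above $\frac12$, so they
intersect. Hence $J(y)\cap\{1,\dots,k\}=I$. It follows that a node of
$T\setminus\{x\}$ whose parent has $\kappa=k$ is not a break.

If $\kappa=k$ on all of $T$, we are done. Otherwise take a topmost $y\in T$ with
$\kappa(y)>k$. The path from $x$ to $y$ has no break strictly below $x$, and the
induction hypothesis applies at $y$.

\paragraph*{Typical branches.}
For a branch $b$, let $k(b)$ be the largest $k$ that is fixed by all but finitely
many edges of $b$. By coherence, there is a set $I(b)$ such that
$b\in E(x,k(b),I(b))$ for all sufficiently deep $x$ on $b$.

L\'evy's zero-one law says that, for a Borel set $E$ and almost every $b$, the
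value $\mu(E\mid y)$ tends to $\mathbf 1_E(b)$ as $y$ runs along $b$. Call $b$
\emph{typical} if this holds for all the sets $E(x,k,I)$ and
$\{b'\mid k(b')>k\}$. There are countably many of these sets, so almost every
branch is typical. Along a typical branch $b$,
\[
\mu\big(E(y,k(b),I(b))\mid y\big)\to1
\qquad\text{and}\qquad
\mu\big(\{b'\mid k(b')>k(b)\}\mid y\big)\to0 .
\]
Every $b'\in E(y,k,I)$ has $k(b')\ge k$. Therefore
\begin{equation}\label{eq:typ}
\kappa(y)=k(b)\quad\text{and}\quad J(y)=I(b)
\qquad\text{for all sufficiently deep $y$ on $b$.}
\end{equation}

\paragraph*{Condition (C2).}
By \eqref{eq:typ}, a typical branch $b$ has finitely many breaks. Suppose that
$i\in J(x)$ and that $b$ passes through $x$ with no later break. Then the image
$j$ of $i$ at a sufficiently deep node $y$ of $b$ lies in $J(y)=I(b)$. Hence
$b\in D(y,j)$, and $b\in D(x,i)$ by coherence.

\paragraph*{Condition (C3).}
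Let $i$ be claimed at $x$. By (M4), $D(x,i)$ contains a typical branch $b$. By
coherence, the images of $i$ along $b$ are all defined. By \eqref{eq:age} they
are non-increasing, hence eventually equal to some $j$, and from then on all
edges of $b$ fix $j$. So $j\le k(b)$, and $j\in I(b)$ because $b\in D(x,i)$. By
\eqref{eq:typ}, the thread $j$ is certified at every sufficiently deep node of
$b$.\qed

\section{Good sets (proof of Lemma~\ref{lem:good})}\label{app:good}

\paragraph*{(a)}
For each $s\in C$, take an escape for $s$. Using connectedness, extend it at its
leaves to a finite $C$-tree $T_s$ of positive height that contains every state of
$C$. This is still an escape. Let $h$ bound the heights of these trees. Build
$\rho_{C,s}$ from $T_s$ by plugging $T_{s'}$ into every leaf labelled $s'$,
repeating forever.

Each time a random branch enters one of these trees, it visits any given state of
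$C$ there with probability at least $2^{-h}$. Likewise, a given monitor run that
has not yet stopped reaches $\done$ there with probability at least $2^{-h}$.
Both claims follow.

\paragraph*{(b)}
It suffices to show that $C$ is good whenever the branches with $\Inf(b)=C$ have
positive measure. Almost surely, a branch that uses a transition infinitely often
takes each of its two directions infinitely often. So on almost every branch with
$\Inf(b)=C$, from some node on, all transitions have their three states in $C$.
One such branch, chosen to satisfy (R2), shows together with (R1) that $C$ is
connected, contains no break and has even maxima.

Let $s\in C$. By countable additivity, there is a node $x$ labelled $s$ such
that, with positive probability, all transitions on the branch from $x$ on have
their states in $C$. Let $T$ be the $C$-tree obtained from the run by starting at
$x$ and expanding a node exactly when both its children are labelled in $C$. The
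infinite branches of $T$ have positive measure.

Let $u\in U(s)$, and suppose that every finite truncation of $T$ has a monitor
run from $u$ that avoids $\done$. By K\"onig's lemma, some monitor run avoids
$\done$ on all of $T$. Any extension of it to the whole subtree at $x$
contradicts (R3). So for each $u$, every monitor run from $u$ reaches $\done$ on
all sufficiently deep truncations. Since $U(s)$ is finite, some truncation is an
escape.

\paragraph*{(c)}
We first test for escapes in a set $C$. For a finite $C$-tree $T$ with root $s$,
let $V(T)$ be the set of $u\in U(s)$ such that every monitor run from $u$ on $T$
reaches $\done$. If $T$ is a single node, then $V(T)=\emptyset$. If $T$ has
subtrees $T_0$ and $T_1$, then $u\in V(T)$ exactly when every move $(u_0,u_1)$ of
$u$ satisfies $u_d\in V(T_d)\cup\{\done\}$ for some $d$. So the pairs $(s,V(T))$,
of which there are at most $|S|\cdot2^m$, can be computed by saturation. The
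state $s$ has an escape if and only if the pair $(s,U(s))$ is obtained.

Now maintain a family of disjoint sets, starting with the single set of states of
$X$ that are not breaks. Discard empty sets. While some member $C$ is not good,
apply one of the following operations.
\begin{itemize}
\item If a state has no escape in $C$, delete it.
\item If $\max\Omega(C)$ or $\max\Lambda(C)$ is odd, delete the states that
attain this maximum.
\item If $C$ is not connected, consider the graph on $C$ given by the transitions
whose three states lie in $C$. Replace $C$ by those strongly connected components
of this graph that contain an edge.
\end{itemize}
After each operation, every good subset of $X$ is still contained in a member of
the family. Each operation deletes a state or splits a set, so the process stops
after $O(|S|)$ operations. At the end all members are good, and their union is
the required set.\qed

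\section{Bounded memory (proof of Lemma~\ref{lem:mem})}\label{app:mem}

Let $\sigma$ be a winning strategy. Call a vertex \emph{reachable} if some
$\sigma$-history ends in it. Call a transition \emph{admissible} at a reachable
vertex of Eve if $\sigma$ plays it after one of these histories.

The new strategy $\sigma'$ will play only admissible transitions. By induction,
its plays visit only reachable vertices, and it inherits (W4) from $\sigma$. We
define $\sigma'$ separately in each component $K$, and check the other conditions
of Lemma~\ref{lem:char}.

\paragraph*{Limited components.}
This construction is that of~\cite{FG}. Enumerate the $\sigma$-histories ending
in $K$. For a reachable vertex $v$ in $K$, let the \emph{origin} $o(v)$ be the
first history in this enumeration that has a canonical continuation through $v$,
where we allow $v$ to be the last vertex of the history itself. Let $h(v)$ be the
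history obtained by continuing $o(v)$ canonically up to $v$. It is unique by
(NLL). At a vertex $v$ of Eve, put $\sigma'(v)=\sigma(h(v))$. The memory is
$\star$.

Let $v\to v'$ be a step of a $\sigma'$-play inside $K$. If Adam makes it, it is
canonical. So in both cases $h(v)v'$ continues $o(v)$ canonically. Hence
$o(v')\le o(v)$, and if equality holds then $h(v')=h(v)v'$.

Along a $\sigma'$-play that ends in $K$, the origin is therefore eventually
constant. From then on the play coincides with a $\sigma$-play on the same
branch. Thus (W1) and (W2) are inherited for these plays.

For (W5), let $v$ be a reachable vertex with state in $K\cap\Fpos$. Among the
vertices that can be reached from $v$ by $\sigma'$-steps inside $K\cap\Fpos$,
choose $v'$ with least origin. Along all such steps from $v'$, the origin is
constant. So the canonical $\sigma'$-continuation from $v'$ agrees with the
canonical $\sigma$-continuation of $h(v')$, up to and including the first vertex
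outside $K\cap\Fpos$. The two succeed on the same branches. These have positive
measure by (W5) for $\sigma$. Hence (W5) holds for $\sigma'$ at $v'$, and so at
$v$.

\paragraph*{B\"uchi components: choosing the slices.}
Let $h$ be a $\sigma$-history ending in $K$. We claim that some depth $n$ has the
following property: against every strategy of Adam, the play from the last vertex
of $h$ visits $B_K$ or leaves $K$ before reaching depth $n$ with conditional
probability at least $\frac12$.

Indeed, Adam's strategies after $h$ form a compact space. Those for which the
property fails at depth $n$ form a closed set, and these sets decrease with $n$.
A strategy in all of them would keep the play in $K\setminus B_K$ forever with
probability at least $\frac12$, contrary to (W3). So one of the sets is empty.

By (NLL), only finitely many histories end at a given depth. We can therefore
choose $1=n_0<n_1<\cdots$ such that $n_{i+1}$ has this property for all
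$\sigma$-histories ending in $K$ at depth $n_i$.

A \emph{slice} starts at a reachable vertex $v$ in $K$ of depth $n_i$. It lasts
until the play leaves $K$ or first reaches depth $n_{i+1}$. A \emph{plan} for $v$
is a strategy of Eve for this slice that plays admissible transitions and that,
against every strategy of Adam, visits $B_K$ or leaves $K$ with probability at
least $\frac12$. An \emph{outcome} of the plan is a pair $(r,v')$ such that some
slice consistent with the plan stays in $K$, ends at $v'$, and has largest state
$r$.

\paragraph*{B\"uchi components: choosing the plans.}
Consider the following parity game. At a vertex $v$ that starts a slice, Eve
picks a plan. Adam picks an outcome $(r,v')$, and loses if there is none. The
game continues from $v'$. Eve wins an infinite play if the limsup of the states
$r$ is in $\Fall$.

Eve wins this game from every $v$. She maintains a $\sigma$-history ending at the
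current vertex and proposes the behaviour of $\sigma$ after it. This is a plan by
the choice of the depths. She then extends the history by a slice that realizes
Adam's outcome. An infinite play yields a $\sigma$-play with the same limsup, so
she wins by (W1). By positional determinacy of parity games on infinite
graphs~\cite{EJ,Zielonka}, there is one plan $\pi_v$ for each $v$ such that all
plays following these plans are won by Eve.

We next simplify each $\pi_v$. Consider the pairs (current vertex, largest state
of $K$ seen so far in the slice) that occur under $\pi_v$. They form a finite
acyclic stochastic game, in which Adam keeps all his transitions and Eve may use,
at a given pair, any transition that $\pi_v$ uses at that pair. Eve's goal is to
leave $K$ or to end the slice with largest state in $B_K$. Since $B_K$ is upward
closed in $K$, this is the same as leaving $K$ or visiting $B_K$.

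The plan $\pi_v$ achieves this goal with probability at least $\frac12$. By
backward induction, so does some positional strategy $\pi'_v$ of this game. Thus
$\pi'_v$ is a plan that depends only on the current pair, and all its outcomes
are outcomes of $\pi_v$.

\paragraph*{B\"uchi components: the strategy.}
After entering $K$, the strategy $\sigma'$ plays a fixed admissible transition at
each vertex, with memory $\star$, until the depth is one of the $n_i$. From then
on it plays $\pi'_v$ in the slice starting at $v$. Its memory holds the state of
$v$ and the largest state seen in the slice. The node of $v$ need not be stored,
since it is the ancestor of the current node at the last depth $n_i$. So
$\sigma'$ has memory $M$.

A $\sigma'$-play that ends in $K$ has a suffix made of slices whose outcomes
follow the plans $\pi_v$. Its limsup is therefore in $\Fall$, which gives (W1).
Each slice visits $B_K$ or leaves $K$ with conditional probability at least
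$\frac12$, which gives (W3). By Lemma~\ref{lem:char}, $\sigma'$ is winning.\qed

\end{document}
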